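\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sampling without smoothness]{Sampling in reproducing kernel Banach
spaces without smoothness of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A15, 46E15, 94A20; Secondary 42C15, 46E22}
\keywords{Sampling, reproducing kernel Banach spaces, coorbits,
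Lov\'asz local lemma}

\begin{abstract}
We prove sampling theorems for reproducing kernel subspaces of $L^p(G)$
with no condition on the derivatives or the local oscillations of the kernel.
One point is selected from each cell of a fine partition of the group.
For Hermitian kernels which act boundedly, the points give Banach frames and
atomic decompositions, and this carries over to coorbit spaces. Beyond the
integrability needed to define the space we ask for a logarithmic margin in the
decay of the kernel, and for $p=1,\infty$ we ask for nothing. An example shows
that the points have to be selected, and that $L^p(G)$ cannot be replaced by
an arbitrary solid function space.
\end{abstract}

\maketitle

\section{Introduction}

A square integrable function with spectrum in a given bounded interval can be
recovered from its values on any sufficiently dense separated set. When the
spectrum only has finite measure, arbitrarily fine lattices may fail.
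Nevertheless Nitzan, Olevskii and Ulanovskii \cite{NOU} showed that some
separated set always succeeds. This paper is about the second phenomenon,
in $L^p$ and on groups.

Let $G$ be a locally compact group, let $\phi=\phi*\phi$, and let $L^p_\phi$
consist of the $f\in L^p(G)$ with $f=f*\phi$. We look for relatively separated
points $x_i$ and comparable weights $c_i$ such that
\begin{equation}\label{eq:mz}
  (1-\epsilon)\|f\|_p^p\le\sum_i c_i|f(x_i)|^p\le(1+\epsilon)\|f\|_p^p
  \qquad(f\in L^p_\phi),
\end{equation}
and such that the operator
\begin{equation}\label{eq:T}
  Tf=\sum_i c_if(x_i)\,\ell_{x_i}\phi
\end{equation}
is invertible on $L^p_\phi$. Feichtinger and Gr\"ochenig \cite{FG,Gr} obtained
frames and atomic decompositions for kernels with integrable local oscillation.
Christensen \cite{Ch} allowed non-integrable kernels on Lie groups, provided
that the derivatives up to order $\dim G$ act boundedly on the space.
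See also \cite{FuG} for oscillation estimates, and \cite{DDD} for
atomic decompositions with non-integrable kernels under further hypotheses.
An oscillation estimate makes every sufficiently dense set a set of sampling,
so it cannot hold in the situation of \cite{NOU}.

For $p=2$ no regularity is needed. This was shown by Freeman and Speegle
\cite{FS} and sharpened by Bownik \cite{Bo}, using the solution of the
Kadison--Singer problem \cite{MSS}. For other exponents the closest results are
finite dimensional and very recent. Suppose that an $N$-dimensional space of
functions on a probability space satisfies $\|f\|_\infty\le\sqrt{KN}\|f\|_2$.
Dai and Kosov discretize its $L^p$ norm with $O(KN)$ points for $p\le2$
\cite{DK1}, and with $O((KN)^{p/2})$ points for $p>2$ \cite{DK2}. See
Pellegrino and Teixeira \cite{PT} for weighted points. In our setting $KN$
corresponds to the volume of the sampled region, so only the first bound gives
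bounded density. For $p>2$, Freeman and Ghoreishi \cite{FrG} asked whether
$O(N)$ points suffice when $\|f\|_\infty\le(KN)^{1/p}\|f\|_p$. The bounds known
to us lose a logarithm of $N$ (see \cite{DKT}), which again excludes bounded
density. These results concern norms, and do not treat the operator $T$.

Here the assumptions of \cite{Ch} on derivatives are removed altogether.
For $L^p(G)$ the standing hypotheses of \cite{Ch} are $\phi\in L^p$ and
$\phi^\vee\in L^{p'}$. We say that $\phi$ has decay of order $r$ if
$\phi^\vee$ lies in $L^r$ with a logarithmic margin
(Definition~\ref{def:decay}). Our results are the following.
\begin{itemize}
\item If $2<p<\infty$ and $\phi$ has decay of order $p'$, then \eqref{eq:mz}
holds with one point from each cell of any fine partition of $G$
(Theorem~\ref{thm:sampling}). Convolution with $\phi$ need not be bounded.
\item If $\phi$ is Hermitian with decay of order $r<2$, the points can also be
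made to discretize the pairing between $L^r_\phi$ and $L^{r'}_\phi$. If
convolution with $\phi$ is bounded on $L^r$, then $T$ is invertible for all
$r\le p\le r'$ at once (Theorem~\ref{thm:frames}).
\item If $\phi$ is Hermitian and integrable, one set of points makes $T$
invertible for all $1\le p\le\infty$ (Theorem~\ref{thm:L1}).
\end{itemize}
We have not been able to remove the logarithmic margin when $1<p<\infty$.
In contrast with \cite{Ch} we select the points and work only in $L^p(G)$, and
Section~\ref{sec:ex} shows that both restrictions have a reason: without
smoothness dense sets can fail, and in a mixed norm space every set can fail.

As in \cite{NOU,FS,Bo}, we halve a large set of points repeatedly. Each halving
comes from the Lov\'asz local lemma, in the form used by Dai and Kosov
\cite{DK2}. We also borrow penalized integer approximation from \cite{DK1},
and from \cite{PT} the ideas of passing a residual to a later layer and of
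clipping the later layers before counting. The main new step is
Lemma~\ref{lem:main}. It describes the level sets of $f$ at a cost proportional
to $\|f\|_p^p$, however large the volume over which $f$ is spread.
The proofs do not depend on the theorems of those papers.

\section{An example on the cylinder}\label{sec:ex}

Let $G=\mathbb{R}\times\mathbb{T}$, and let $\widehat\phi$ be the indicator
function of $\{(\xi,k)\mid|\xi|\le2^{-|k|}\}$, so that
\[
  \phi(x,y)=\sum_{k\in\mathbb{Z}}e^{2\pi iky}\,
  \frac{\sin(2^{1-|k|}\pi x)}{\pi x}.
\]
For $1<r\le\infty$ the $k$-th term has $L^r$ norm $C_r2^{-|k|/r'}$. Thus $\phi$
is a real even idempotent which belongs to all these spaces.

\subsection{Dense sets which are not sets of sampling}
Let $g\ne0$ be a Schwartz function with spectrum in $[-2^{-N},2^{-N}]$. Then
$g(x)(e^{2\pi iNy}-1)$ belongs to $L^p_\phi$ and vanishes on
$\mathbb{R}\times N^{-1}\mathbb{Z}$. Hence arbitrarily fine lattices fail, and
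the sampling theorems of \cite{Ch} cannot apply. Theorem~\ref{thm:frames}
applies for every $r\in(1,2)$.

\subsection{A solid space without sets of sampling}
Let $B=L^4(\mathbb{T};L^2(\mathbb{R}))$. This space is solid and translations
act isometrically on it. The series above converges in
$L^\infty(\mathbb{T};L^2(\mathbb{R}))$, so $\phi$ lies in $B$ and in its dual.
Thus $B_\phi=\{f\in B\mid f=f*\phi\}$ is one of the spaces of \cite{Ch}.
Convolution with $\phi$ is even bounded on $B$. Indeed, after a Fourier
transform in $x$ it is a partial sum operator in $y$ of an order depending on
$\xi$. This is a difference of two Riesz projections, conjugated by unimodular
functions of $(\xi,y)$, and the Riesz projection is bounded on Hilbert space
valued $L^4$.

Put $U=[-1,1]\times\mathbb{T}$ and let $\{x_i\}$ be relatively separated.
The norm of the associated sequence space is
$\|\sum|\lambda_i|1_{x_i+U}\|_B$, which is equivalent to $\|\lambda\|_{\ell^2}$.
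Suppose that $\|f\|_B^2\le C\sum_i|f(x_i)|^2$ on $B_\phi$. Applying this to
$f(\cdot+z)$ and integrating over $z\in U$ gives $\|f\|_B\le C'\|f\|_2$.
But for $f=g(x)\sum_{|k|\le N}e^{2\pi iky}$, with $g$ as above, the ratio
$\|f\|_B/\|f\|_2$ is of order $N^{1/4}$. So $B_\phi$ has no set of sampling.

\section{Sampling in reproducing kernel Banach spaces}

\subsection{Reproducing kernel Banach spaces}
From now on $G$ is a second countable, non-discrete locally compact group with
left Haar measure $\mu$, for instance a Lie group of positive dimension. We write
$\ell_yf(x)=f(y^{-1}x)$, $f^\vee(x)=f(x^{-1})$ and
$\ip{f}{g}=\int f\bar g\,d\mu$. A \emph{kernel} is a non-zero bounded function
$\phi$ with $\phi*\phi=\phi$. (Boundedness follows from the hypotheses of
\cite{Ch} by H\"older's inequality.) Put $k_y=\ell_y\phi$.

If $\phi^\vee\in L^{p'}$, then $Pf(x)=f*\phi(x)=\int f\,\ell_x\phi^\vee d\mu$ is
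defined for $f\in L^p$, and $L^p_\phi=\{f\in L^p\mid f=Pf\}$ is a closed subspace.
It contains every $k_y$ if $\phi\in L^p$. Its unit ball is uniformly bounded,
and for $p>1$ it is equicontinuous since translation is continuous in $L^{p'}$.

The kernel is \emph{Hermitian} if $\phi^\vee=\bar\phi$. Then
$Pf(x)=\ip{f}{k_x}$ and $k_y(x)=\overline{k_x(y)}$. If also $\phi\in L^r$,
then $L^p_\phi\subseteq L^q_\phi$ continuously for $1\le p\le q\le r'$. In
particular the unit ball of $L^1_\phi$ is equicontinuous when $r\le2$.

\begin{definition}\label{def:decay}
Let $1<r<2$. A kernel has \emph{decay of order $r$} if for some $\gamma>2r-1$
\[
  \mu\{|\phi^\vee|>s\}=O\big(s^{-r}(\log 1/s)^{-\gamma}\big)\qquad(s\to0).
\]
\end{definition}

The value $\gamma=3$ is always allowed. Decay of order $r$ implies
$\phi^\vee\in L^r$, and $\phi^\vee\in L^r$ implies decay of every order in $(r,2)$.

\subsection{Grids, frames and atomic decompositions}
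Let $U$ be a compact neighbourhood of the identity. A \emph{grid of mesh
$\delta$} is a Borel partition $Q_1,Q_2,\dots$ of $G$ into subsets of left
translates of $U$ whose measures $c_i=\mu(Q_i)$ lie in $[\delta/2,\delta]$.
Grids exist for every $U$ and all small $\delta$. Indeed, take a compact
neighbourhood $V$ with $VV^{-1}\subseteq U$ and a maximal disjoint family
$\{y_jV\}$. There is a partition of $G$ into sets lying between $y_jV$ and
$y_jU$, and each of them can be cut into pieces of equal measure.

A \emph{selector} of a grid is a family of points $x_i\in\overline{Q_i}$. Since
$Q_i\subseteq x_iU^{-1}U$, the sets $x_iU^{-1}U$ cover $G$, and a translate of a
compact set $W$ contains at most $2\mu(WU^{-1}U)/\delta$ of the points.
So selectors are relatively separated.

For a Hermitian kernel and a selector, define
\[
  \mathcal{A}h=\{\ip{h}{k_{x_i}}\}_i,\qquad
  \mathcal{S}a=\sum_ic_ia_ik_{x_i},\qquad T=\mathcal{S}\mathcal{A}.
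\]
On $L^p_\phi$ this is the operator \eqref{eq:T}. Suppose that
$\mathcal{A}:L^p\to\ell^p$ and $\mathcal{S}:\ell^p\to L^p_\phi$ are bounded and
that $T$ is invertible on $L^p_\phi$. Then for $f\in L^p_\phi$
\begin{equation}\label{eq:recon}
  f=T^{-1}\mathcal{S}\{f(x_i)\}=\sum_ic_i\,(T^{-1}f)(x_i)\,k_{x_i},
\end{equation}
and the $\ell^p$ norms of both coefficient sequences are equivalent to
$\|f\|_p$. In other words, the point evaluations form a Banach frame and the
$k_{x_i}$ give an atomic decomposition. The series converges in norm if
$p<\infty$, and is understood pointwise if $p=\infty$.

\subsection{Local codes}
In this subsection $\Omega$ is a finite set, and $s(h)$ is the number of points
in the support of a function $h$ on $\Omega$.

\begin{definition}
A \emph{code} on $\Omega$ is a countable family of functions
$h:\Omega\to\mathbb{C}^d$, called words, with lengths $\len(h)\ge1$ such that
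\[
  \sum_{h:\,h(x)\ne0}e^{-\len(h)}\le1\qquad\text{for all }x\in\Omega.
\]
Different words may be equal as functions. The \emph{complexity} $\kappa(F)$ of
a function $F$ is the least total length of finitely many words with disjoint
supports and sum $F$.
\end{definition}

A union of $m$ codes is a code once $\log m$ is added to all lengths.
The first lemma is \cite[Lemma 3.1]{DK2} with a maximal inequality added.
Suppose that $\Omega$ is split into an ordered list of pairs. An
\emph{initial segment} is the union of the first few pairs.

\begin{lemma}\label{lem:signs}
Given a code with values in $[-1,1]$ and $0<\epsilon\le1$, there are signs
$\eta:\Omega\to\{\pm1\}$, opposite on each pair, such that for all words $h$ and
initial segments $I$
\[
  \Big|\sum_{x\in I}\eta(x)h(x)\Big|
  \le\epsilon s(h)+2\epsilon^{-1}\big(\len(h)+\log(32/\epsilon^2)\big).
\]
\end{lemma}

\begin{proof}
There are finitely many choices of signs, so it suffices to treat finitely many
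non-zero words. Choose the signs of the pairs independently and uniformly. Put
$\alpha_h=\epsilon^2e^{-\len(h)}/16$. Hoeffding's maximal inequality bounds the
probability that some initial sum exceeds $a$ in modulus by
$2\exp(-a^2/4s(h))$. So the inequality for $h$ fails with probability at most
$\alpha_he^{-\epsilon^2s(h)/4}$.

This event is independent of the events for the words whose supports meet no
pair that meets $\supp h$. The other words $h'$ satisfy
$\sum\alpha_{h'}\le\epsilon^2s(h)/8$, and hence
$\prod(1-\alpha_{h'})\ge e^{-\epsilon^2s(h)/4}$. Thus each event has probability
at most $\alpha_h\prod(1-\alpha_{h'})$. By the Lov\'asz local lemma
\cite[Chapter 5]{AS}, with positive probability none of them occurs.
\end{proof}

Next we deal with sums of overlapping words. Call two words adjacent if their
supports meet. Let $\cC$ be a code, let $N\ge3$, and let
$\Phi:\mathbb{C}^d\to\mathbb{C}^d$ satisfy $\Phi(0)=0$. The family $\cC[N,\Phi]$
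has one word $\Phi(\sum_{h\in S}h)$ for each finite connected set $S$ of non-zero
words of $\cC$, and its length is
\begin{equation}\label{eq:merge}
  \sum_{h\in S}\big(\len(h)+\log N+s(h)/N\big).
\end{equation}
The following count is standard in cluster expansions \cite{KP}.

\begin{lemma}\label{lem:merge}
The family $\cC[N,\Phi]$ is a code. For every finite $S\subseteq\cC$ the function
$\Phi(\sum_{h\in S}h)$ is a sum of at most $\#S$ of its words, with disjoint
supports and total length at most \eqref{eq:merge}.
\end{lemma}

\begin{proof}
For the second claim, split $S$ into connected components. For the first, let
$Z_m(x)$ be the sum of $e^{-\mathrm{length}}$ over the connected sets of at most
$m$ words whose supports cover $x$. We show that $Z_m\le1/N$, starting from
$Z_0=0$. Given such a set $S$, pick $h\in S$ with $h(x)\ne0$. The components of
$S\setminus\{h\}$ cover disjoint sets, each of which meets $\supp h$. So they can
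be assigned to distinct points of $\supp h$ which they cover. By induction
\[
  Z_m(x)\le\sum_{h(x)\ne0}N^{-1}e^{-\len(h)-s(h)/N}(1+1/N)^{s(h)}\le1/N.\qedhere
\]
\end{proof}

We will have infinitely many layers of words, with rapidly growing supports.
Clipping, as in \cite{PT}, keeps the large supports from raising the cost of the
early layers.

\begin{lemma}\label{lem:clip}
For $n\ge0$ let $\cC_n$ be a scalar code whose words satisfy $s(h)\le N_n$, where
$N_n\ge3$. Let $\theta>0$ and $\theta_n=4^{-n}\theta$. There is a code with the
following property. Suppose that $S_n\subseteq\cC_n$ are finite sets, empty for
large $n$, and that $R_n\to0$ are functions on $\Omega$ with
\[
  \Big|R_n-R_{n+1}-\sum_{h\in S_n}h\Big|\le\theta_n.
\]
Then there is a function $F$ with $|F-R_0|\le8\theta$, vanishing where
$|R_0|\le\theta$, such that
\[
  \kappa(F)\le\sum_n\sum_{h\in S_n}\Big(\len(h)+1+\sum_{k\le n}\log2N_k\Big)
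  +\sum_n\frac{\#\{|R_{n+1}|>\theta_{n+1}\}}{N_n}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_n(z)=z$ if $|z|>4\theta_n$, and $\Phi_n(z)=0$ otherwise. Put
$\cD^m_m=\emptyset$ and $\cD^m_n=(\cC_n\sqcup\cD^m_{n+1})[N_n,\Phi_n]$ for $n<m$,
adding $\log2$ to the lengths in each union. The codes $\cD^m_0$ increase with
$m$ and old words keep their lengths, so $\bigcup_m\cD_0^m$ is a code.

Choose $m$ with $S_n=\emptyset$ for $n\ge m$. Then $|R_m|\le2\theta_m$. Put $F_m=0$
and $F_n=\Phi_n(F_{n+1}+\sum_{h\in S_n}h)$ for $n<m$. If
$|R_{n+1}-F_{n+1}|\le8\theta_{n+1}$, the argument of $\Phi_n$ is within
$3\theta_n$ of $R_n$. Hence $|R_n-F_n|\le8\theta_n$, and $|R_n|>\theta_n$ on
$\supp F_n$. By Lemma~\ref{lem:merge}, $F_n$ is a disjoint sum of at most
$a_n=\sum_{k\ge n}\#S_k$ words of $\cD^m_n$. In passing from $F_{n+1}$ to $F_n$
the total length grows by at most
\[
  \sum_{h\in S_n}(\len(h)+1)+a_n\log2N_n+s(F_{n+1})/N_n.
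\]
Sum over $n$ and take $F=F_0$.
\end{proof}

\subsection{Selection of the points}
The letter $\tau$ will run through $2^{\mathbb{Z}}$. We often use that for
$g\ge0$ on a finite set
\begin{equation}\label{eq:dyadic}
  \sum_\tau\tau\,\#\{g>\tau\}\le2\sum_xg(x).
\end{equation}

\begin{definition}
Let $1\le p<\infty$, and let $\cF$ be a uniformly bounded equicontinuous subset of
the unit ball of $L^p(G)$. We call $\cF$ \emph{$p$-compressible} if there are
constants $C,a$ such that the following holds. Let $L\ge3$ and
$1/L\le\theta\le1$, and let $\Omega$ be a finite family of points of $G$ with
\begin{equation}\label{eq:bessel}
  \sum_{x\in\Omega}|f(x)|^p\le4L\qquad\text{for all }f\in\cF.
\end{equation}
Then there is a code on $\Omega$, and for each $f\in\cF$ there are functions
$F_\tau$ on $\Omega$, such that $|\tau^{-1/p}f-F_\tau|\le8\theta$, $F_\tau$
vanishes where $|\tau^{-1/p}f|\le\theta$, and
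\[
  \sum_\tau\tau\,\kappa(F_\tau)\le C(\theta^{-1}\log L)^a.
\]
\end{definition}

\begin{theorem}\label{thm:select}
Let $\cF_j$ be $p_j$-compressible for $1\le j\le d$. There are $C,\beta>0$,
depending only on these families, such that every grid of mesh $\delta\le1/C$ has
a selector with
\begin{align*}
  \Big|\sum_ic_i|f_j(x_i)|^{p_j}-\|f_j\|_{p_j}^{p_j}\Big|&\le C\delta^\beta,\\
  \Big|\sum_ic_if_j(x_i)\overline{f_k(x_i)}-\ip{f_j}{f_k}\Big|&\le C\delta^\beta
  \qquad\text{whenever }p_k=p_j',
\end{align*}
for all $f_1\in\cF_1,\dots,f_d\in\cF_d$.
\end{theorem}

\begin{proof}
Write $f=(f_1,\dots,f_d)$. Let $\Psi$ run through the functions $|z_j|^{p_j}$ on
$\mathbb{C}^d$ and the real and imaginary parts of those $z_j\bar z_k$ with
$p_k=p_j'$. Put $\rho(z)=\sum_j|z_j|^{p_j}$ and
$\Delta_\tau z=(\tau^{-1/p_j}z_j)_j$. Fix a Lipschitz function $\chi$ supported in
$[1/2,2]$ with $\sum_\tau\chi(s/\tau)=1$ for $s>0$. Then
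$\psi=\Psi\cdot\chi(\rho)$ is bounded and Lipschitz, and
\[
  \Psi(z)=\sum_\tau\tau\,\psi(\Delta_\tau z).
\]
Let $a\ge\max_jp_j$ be an exponent that serves for all the families, and let
$\beta=1/(a+3)$.

\emph{One halving.} Let $L$ be large. Let $\Omega$ satisfy \eqref{eq:bessel} for
every family, be split into pairs, and carry weights $0<w(x)\le1/L$. We claim that
there are signs, opposite on each pair, with
\begin{equation}\label{eq:half}
  \Big|\sum_{x\in I}\eta(x)w(x)\Psi(f(x))\Big|\le CL^{-\beta}
\end{equation}
for all $f$, all $\Psi$ and all initial segments $I$.

Take $\theta=L^{-\beta}$. Place the words of the code for $\cF_j$ in the $j$-th
coordinate of $\mathbb{C}^d$, form the union of these codes, and apply
Lemma~\ref{lem:merge} with $N=L$ and $\Phi$ the identity. Let
$F_\tau=(F_{j,\tau})_j$ collect the approximations of the $f_j$. By
\eqref{eq:dyadic} we have $\sum_\tau\tau s(F_{j,\tau})\le8L\theta^{-p_j}$, and
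therefore
\[
  \sum_\tau\tau\,\kappa(F_\tau)\le C\theta^{-a}(\log L)^{a+1}.
\]
As $h$ runs through the merged code and $\psi$ through its finitely many choices,
the functions $C^{-1}Lw\,\psi(h)$ form a code with values in $[-1,1]$, after a
constant is added to the lengths. Take the signs of Lemma~\ref{lem:signs} for this
code, with $\epsilon=\theta$.

Since $\theta$ is small, $\psi(F_\tau)$ and $\psi(\Delta_\tau f)$ both vanish
outside $E_\tau=\{\rho(f)>\tau/4\}$, and they differ by at most $C\theta$. Also
$\sum_\tau\tau\#E_\tau\le CL$. If $F_\tau=\sum h$ with disjoint supports, then
$\psi(F_\tau)=\sum\psi(h)$ with disjoint supports in $E_\tau$. Hence
\begin{align*}
  L\Big|\sum_I\eta w\Psi(f)\Big|
  &\le C\sum_\tau\tau\big(\theta\,\#E_\tau+\theta^{-1}\kappa(F_\tau)\log L\big)\\
  &\le C\theta L+C\theta^{-a-1}(\log L)^{a+2}\le CL^{1-\beta},
\end{align*}
which is \eqref{eq:half}.

\emph{Finitely many cells.} Fix $M$ and put $G_m=Q_1\cup\dots\cup Q_m$. The
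functions $\Psi(f)$ form a totally bounded subset of $C(\overline{G_M})$. By the
law of large numbers there are $J$ and $2^J$ points in each $Q_i$, $i\le M$, which
with the weights $2^{-J}c_i$ integrate every $\Psi(f)$ over every $G_m$,
$m\le M$, with error at most $\delta$.

Suppose that $2^n$ points remain in each cell, where $n\ge1$, that their weights
are $2^{-n}c_i$, and that all the errors are at most $1$. Put $L=2^n/\delta$. The
weights lie in $[1/(2L),1/L]$ and $\sum w|f_j|^{p_j}\le2$, so \eqref{eq:bessel}
holds. Pair the points within each cell, list the pairs cell by cell, and take
signs as in \eqref{eq:half}. Keep the points with $\eta=1$ and double their
weights. The errors grow by at most $C(2^{-n}\delta)^\beta$. Thus they never exceed
$C\delta^\beta$, which is at most $1$ for small $\delta$, and we can continue until
one point $x_i^M$ is left in each cell. Then
\[
  \Big|\sum_{i\le m}c_i\Psi(f(x_i^M))-\int_{G_m}\Psi(f)\,d\mu\Big|\le C\delta^\beta
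  \qquad(m\le M).
\]

\emph{The limit.} If the grid is infinite, pass to a subsequence along which every
$x_i^M$ converges to some $x_i\in\overline{Q_i}$. The last inequality persists for
each fixed $m$. Now let $m\to\infty$. The series of powers converge by
monotonicity, and those of products by H\"older's inequality.
\end{proof}

\subsection{Codes for reproduced functions}
The next lemma takes the place of the oscillation estimates of \cite{Ch}.
It uses only the size of the kernel.

\begin{lemma}\label{lem:main}
Let $\cF$ be a uniformly bounded equicontinuous subset of the unit ball of
$L^p(G)$. Let $(Y,\omega)$ be a $\sigma$-finite measure space, let $K\ge1$, and let
$A$ be a function on $G\times Y$, measurable in $y$, with $|A|\le1$. Assume that
$A(\cdot,y)\in K_y\cF$ for each $y$, where $0<K_y\le K$, and that every $f\in\cF$
has the form
\[
  f(x)=A\lambda(x)=\int_YA(x,y)\lambda(y)\,d\omega(y),
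  \qquad\|\lambda\|_{L^p(\omega)}\le K.
\]
Then $\cF$ is $p$-compressible in each of the following cases.
\begin{enumerate}
\item $2<p<\infty$, and for some $\gamma>2p'-1$ we have
$\omega\{y\mid|A(x,y)|>2^{-l}\}\le K2^{lp'}l^{-\gamma}$ for all $x$ and $l\ge1$.
\item $1\le p<2$, $\omega$ is counting measure, and for some $1\le s<2$ we have
$\sum_y|A(x,y)|^s\le K$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L,\theta,\Omega$ as in the definition. Constants will not depend on these, nor
on $f$. In case (a) we have $(\gamma-1)(p-1)>2$, so there is an integer $b\ge3$ with
\begin{equation}\label{eq:b}
  4^p\,b^{2-(\gamma-1)(p-1)}<1.
\end{equation}
In case (b) take $b=3$. For $l\ge1$ let $A_l$ be the restriction of $A$ to
$\{2^{-l}<|A|\le2^{1-l}\}$. For $n\ge0$ put
\[
  I_n=\{l\mid b^n\le l<b^{n+1}\},\qquad A^n=\sum_{l\in I_n}A_l,\qquad
  \theta_n=4^{-n}\theta,\qquad D_n=(C_1L)^{b^n},
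\]
where $C_1$ is a large constant. Then $\theta_n^{-1}\le D_n$. The functions
$A^0,\dots,A^n$ live on the set where $|A|>2^{-b^{n+1}}$. For fixed $x$ this set
has $\omega$-measure at most $K4^{b^{n+1}}$. For fixed $y$ it contains at most
$4K^pL2^{pb^{n+1}}$ points of $\Omega$, by \eqref{eq:bessel}. The product of these
two bounds is at most $LC^{b^n}$, and in particular each is at most $D_n$.

\emph{Step 1: factoring each layer through a Hilbert space.}
We construct vectors $v^n_x$, $x\in\Omega$, in a Hilbert space, independent of $f$
and $\tau$, with
\begin{equation}\label{eq:gram}
  \|v_x^n\|\le1,\qquad\sum_{x'\in\Omega}|\ip{v^n_{x'}}{v^n_x}|\le D_n.
\end{equation}
For $f=A\lambda$ and $t=\tau^{1/p}$ we also construct vectors $\Lambda_n$ and
finitely supported functions $\zeta_n:Y\to\mathbb{Z}[i]$, with $\zeta_n=0$ in case
(a), such that
\begin{equation}\label{eq:layer}
  \Big|\frac{A^n\lambda(x)}{t}-\ip{\Lambda_n}{v^n_x}
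  -\frac{\theta_n}{2D_n}A^n\zeta_n(x)\Big|\le\frac{\theta_n}{2}
\end{equation}
and
\begin{equation}\label{eq:cost}
  \sum_\tau\tau\sum_n\Big(\frac{\|\Lambda_n\|^2}{\theta_n^2}\log D_n
  +\sum_{\zeta_n(y)\ne0}\log\big(D_n|\zeta_n(y)|\big)\Big)
  \le C\theta^{-\max(p,2)}\log L.
\end{equation}

In case (a) we have
\[
  \int|A_l(x,\cdot)|\,d\omega\le2K2^{l(p'-1)}l^{-\gamma},\qquad
  \int|A_l(x,\cdot)|^2d\omega\le4K2^{-l(2-p')}l^{-\gamma}.
\]
Put $m_n=4K\sum_{l\in I_n}l^{-\gamma}$, which is comparable to $b^{-n(\gamma-1)}$.
For $l\in I_n$ let $\lambda_l$ be the restriction of $\lambda/t$ to the set where
$|\lambda|/t>\theta_nm_n^{-1}2^{-l(p'-1)}$. In $\bigoplus_{l\in I_n}L^2(\omega)$
define
\[
  v_x^n=m_n^{-1/2}\big(2^{l(2-p')/2}\,\overline{A_l(x,\cdot)}\big)_l,\qquad
  \Lambda_n=m_n^{1/2}\big(2^{-l(2-p')/2}\lambda_l\big)_l.
\]
Then $\|v^n_x\|\le1$, and the discarded parts of $\lambda/t$ contribute at most
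$\theta_n/2$, which is \eqref{eq:layer}. We have $\tau/t^2=t^{p-2}$ with $p>2$, and
$(p'-1)(p-2)=2-p'$. Summing a geometric series under the integral gives
\[
  \sum_\tau\tau\|\lambda_l\|_2^2\le C(m_n/\theta_n)^{p-2}\,2^{l(2-p')}\|\lambda\|_p^p .
\]
Hence $\sum_\tau\tau\|\Lambda_n\|^2\le Cb^nm_n^{p-1}\theta_n^{2-p}$. Since
$\log D_n\le Cb^n\log L$, the bound \eqref{eq:cost} follows from \eqref{eq:b}.

In case (b) put $\sigma_n^2=K2^{(1-b^n)(2-s)}$ and define in $\ell^2(Y)$
\[
  v_x^n=\sigma_n^{-1}\overline{A^n(x,\cdot)},\qquad
  \Lambda_n=\sigma_nt^{-1}\lambda\,1_{\{|\lambda|\le b^{2n}t\}}.
\]
Again $\|v_x^n\|\le1$. Where $|\lambda(y)|>b^{2n}t$, let $\zeta_n(y)$ be a Gaussian
integer nearest to $2D_n\lambda(y)/(\theta_nt)$, and let $\zeta_n=0$ elsewhere. A row
of $A^n$ has at most $D_n$ non-zero entries, so \eqref{eq:layer} holds. Now $p<2$,
and geometric series give
\[
  \sum_\tau\tau\|\Lambda_n\|^2\le C\sigma_n^2b^{2n(2-p)},\qquad
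  \sum_\tau\tau\sum_{\zeta_n(y)\ne0}\log\big(D_n|\zeta_n(y)|\big)
  \le Cb^{-2np}\log D_n.
\]
As $\sigma_n$ decays doubly exponentially, \eqref{eq:cost} follows.

In both cases the entries of $v^n_x$ are bounded by $C^{b^n}$. Together with the
bounds on the supports, this gives the second part of \eqref{eq:gram} when $C_1$ is
large.

\emph{Step 2: integer approximation.}
Define vectors $u^n_x$ and matrices $M_n,E_n$ on $\Omega\times\Omega$ recursively.
Let $u_x^0=v_x^0$ and $M_n(x,x')=\ip{u^n_{x'}}{u^n_x}$. Let $E_n$ retain the entries
of $M_n$ of modulus at most $D_n^{-2}$, and put
\[
  u_x^{n+1}=2^{-1/2}\big(v_x^{n+1},\,D_n^{1/2}\,\overline{E_n(x,\cdot)}\big).
\]
The $u^n_x$ also satisfy \eqref{eq:gram}. Indeed, if they do so for $n$, then the
absolute row and column sums of $E_n$ are at most $D_n$. Thus
$\|E_n(x,\cdot)\|_2^2\le1/D_n$, and the absolute row sums of $M_{n+1}$ are at most
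$(D_{n+1}+D_n^3)/2\le D_{n+1}$. The matrix $H_n=\mathrm{Id}+M_n-E_n$ has at most
$D_n^3+1\le D_n^4$ non-zero entries in each row and column. None of this depends on
$f$ or $\tau$.

Now fix $f$ and $\tau$. Put $\Xi_0=\Lambda_0$ and $\alpha_n=\theta_n/4$. Given $\Xi_n$,
let $z_n\in\mathbb{Z}[i]^\Omega$ minimize
\[
  \Big\|\Xi_n-\alpha_n\sum_xz(x)u^n_x\Big\|^2+\alpha_n^2\|z\|_2^2,
\]
and put $\Xi_{n+1}=2^{1/2}(\Lambda_{n+1},\alpha_nD_n^{-1/2}z_n)$. Comparison with $z=0$
gives $\alpha_n\|z_n\|_2\le\|\Xi_n\|$. Changing $z_n(x)$ by $\pm1$ or $\pm i$ shows that
the real and imaginary parts of
$\ip{\Xi_n}{u^n_x}-\alpha_n((\mathrm{Id}+M_n)z_n)(x)$ have modulus at most $\alpha_n$.
Therefore
\begin{equation}\label{eq:round}
  \big|\ip{\Xi_n}{u_x^n}-\alpha_nH_nz_n(x)-\alpha_nE_nz_n(x)\big|\le\theta_n/2.
\end{equation}
The term with $E_n$ is handed to the next layer, since by construction
\begin{equation}\label{eq:pass}
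  \ip{\Xi_{n+1}}{u_x^{n+1}}=\ip{\Lambda_{n+1}}{v_x^{n+1}}+\alpha_nE_nz_n(x).
\end{equation}
Moreover $\|\Xi_{n+1}\|^2\le2\|\Lambda_{n+1}\|^2+2\|\Xi_n\|^2/D_n$. The weights
$\theta_n^{-2}\log D_n$ grow by the factor $16b$ at each step, and we may assume
$D_0\ge64b$. Summing and absorbing the last term, we get
\begin{equation}\label{eq:z}
  \sum_n\|z_n\|_2^2\log D_n\le16\sum_n\frac{\|\Xi_n\|^2}{\theta_n^2}\log D_n
  \le64\sum_n\frac{\|\Lambda_n\|^2}{\theta_n^2}\log D_n.
\end{equation}
By \eqref{eq:cost} and \eqref{eq:z}, both $z_n$ and $\zeta_n$ vanish for large $n$.

\emph{Step 3: the code.}
Let $\cC_n$ consist of the words $z\alpha_nH_n(\cdot,x)$ for $x\in\Omega$ and, in case
(b), the words $z\theta_n(2D_n)^{-1}A^n(\cdot,y)$ for $y\in Y$. Here $z$ runs through the
non-zero Gaussian integers, and the length is $4\log D_n+3\log(3|z|)$. This is a code
because $\sum_z(3|z|)^{-3}<1/2$. Put $N_n=D_n^{2p+4}$, and take the code of
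Lemma~\ref{lem:clip}. Define
\[
  f_n=f-\sum_{k\le n}A^k\lambda,\qquad R_0=f/t,\qquad
  R_{n+1}=f_n/t+\alpha_nE_nz_n.
\]
Then $R_n\to0$ by dominated convergence. By \eqref{eq:layer}, \eqref{eq:round} and
\eqref{eq:pass},
\[
  \Big|R_n-R_{n+1}-\alpha_nH_nz_n-\frac{\theta_n}{2D_n}A^n\zeta_n\Big|\le\theta_n.
\]
So Lemma~\ref{lem:clip} applies, with one word in $S_n$ for each non-zero entry of
$z_n$ or $\zeta_n$. Let $F_\tau$ be the resulting function.

Since $\sum_{k\le n}\log2N_k\le C\log D_n$, the first sum in the bound for
$\kappa(F_\tau)$ is controlled by \eqref{eq:cost} and \eqref{eq:z}. For the second,
Schur's test and \eqref{eq:bessel} give $\|E_nz_n\|_2\le D_n\|z_n\|_2$ and
$\|f_n\|_{\ell^p(\Omega)}\le CD_n$. As $\alpha_n=\theta_{n+1}$,
\[
  \#\{|R_{n+1}|>\theta_{n+1}\}\le\#\{|f_n|>\theta_nt/8\}+4D_n^2\|z_n\|_2^2.
\]
By \eqref{eq:dyadic}, $\sum_\tau\tau\#\{|f_n|>\theta_nt/8\}\le CD_n^{2p}$. Dividing by
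$N_n$ and summing over $n$, we conclude that
$\sum_\tau\tau\kappa(F_\tau)\le C\theta^{-\max(p,2)}\log L$.
\end{proof}

\subsection{Sampling theorems, frames and atomic decompositions}

\begin{theorem}\label{thm:sampling}
Let $2<p<\infty$, and let $\phi\in L^p(G)$ be a kernel with decay of order $p'$.
There are $C,\beta>0$ such that every grid of mesh $\delta\le1/C$ has a selector for
which \eqref{eq:mz} holds with $\epsilon=C\delta^\beta$.
\end{theorem}

\begin{proof}
Take $Y=G$ and $A(x,y)=k_y(x)/\|\phi\|_\infty$. The functions $k_y$ lie in $L^p_\phi$
and have equal norms. Each $f\in L^p_\phi$ equals $A\lambda$ with
$\lambda=\|\phi\|_\infty f$. Finally $\mu\{y\mid|k_y(x)|>s\}=\mu\{|\phi^\vee|>s\}$ by left
invariance. So the unit ball of $L^p_\phi$ is $p$-compressible by
Lemma~\ref{lem:main}(a), and Theorem~\ref{thm:select} applies.
\end{proof}

To invert $T$ we must treat an exponent below $2$ at the same time. For this we need
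the discrete representation required in Lemma~\ref{lem:main}(b), and we obtain it from
two preliminary selections.

\begin{lemma}\label{lem:aux}
Let $\phi$ be a Hermitian kernel with decay of order $r\in(1,2)$. For every $U$ there are
a grid, a selector $Y$ and a number $s\in(1,2)$ such that
\[
  \sup_{x\in G}\sum_{y\in Y}|k_y(x)|^s<\infty,
\]
and every $g\in L^r_\phi$ is a pointwise sum $\sum_{y\in Y}\lambda_yk_y$ with
$\|\lambda\|_r\le C\|g\|_r$.
\end{lemma}

\begin{proof}
Put $q=r'$. Suppose that $Y$ is a selector satisfying \eqref{eq:mz} on $L^q_\phi$ with
$\epsilon\le1/2$, and let $g\in L^r_\phi$. By the Hahn--Banach theorem there is $\lambda$
with $\|\lambda\|_r\le C\|g\|_r$ and $\ip{f}{g}=\sum_yf(y)\bar\lambda_y$ for all
$f\in L^q_\phi$. The choice $f=k_x$ gives $g(x)=\sum_y\lambda_yk_y(x)$. So every such
selector has the second property.

Choose $q_0\in(2,q)$ so close to $2$ that
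\[
  \frac1s:=\Big(1-\frac{q_0}{q}\Big)\frac1r+\frac1q>\frac12.
\]
This is possible since the value at $q_0=2$ is $\frac12+2(\frac12-\frac1q)^2$. By the
previous proof the unit balls of $L^q_\phi$ and $L^{q_0}_\phi$ are compressible. Let $Z$
be a selector for both, given by Theorem~\ref{thm:select} with error at most $1/2$.

We claim that the functions $g_z=k_z/\|\phi\|_r$, $z\in Z$, form an $r$-compressible
family. Let $m$ be their common supremum norm and put $t=\tau^{1/r}$. If $\theta t\ge m$,
take $F_\tau=0$. Otherwise let $F_\tau$ be the single word
$t^{-1}g_z1_{\{|g_z|>\theta t\}}$, with length $C_2+(q+1)\log(m/\theta t)$. The sampling
inequality for $k_x$ on $Z$ shows that, for fixed $\tau$, at most $C(\theta t)^{-q}$ of
these words are non-zero at $x$. So they form a code if $C_2$ is large, and
$\sum_\tau\tau\kappa(F_\tau)\le C\theta^{-r}$. This proves the claim.

Let $Y$ be a selector for this family and the two unit balls, again with error at most
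$1/2$. Then the matrix $(k_z(y))$ is bounded from $\ell^1(Z)$ to $\ell^r(Y)$. It is also
bounded from $\ell^{q_0'}(Z)$ to $\ell^{q_0}(Y)$. Indeed, a finite sum
$g=\sum_z\lambda_zk_z$ lies in $L^2_\phi\subseteq L^{q_0}_\phi$, and
\[
  \|g\|_2^2=\sum_z\lambda_z\overline{g(z)}\le C\|\lambda\|_{q_0'}\|g\|_{q_0}
  \le C\|\lambda\|_{q_0'}\|g\|_2,
\]
so that $\|g\|_{\ell^{q_0}(Y)}\le C\|g\|_2\le C\|\lambda\|_{q_0'}$. By the Riesz--Thorin
theorem with parameter $q_0/q$, the matrix is bounded from $\ell^r(Z)$ to $\ell^s(Y)$. The
first paragraph, applied to $Z$, gives $k_x=\sum_z\lambda_zk_z$ with $\|\lambda\|_r$ bounded
uniformly in $x$. Hence $\sum_y|k_y(x)|^s=\sum_y|k_x(y)|^s\le C$.
\end{proof}

\begin{theorem}\label{thm:frames}
Let $\phi$ be a Hermitian kernel with decay of order $r\in(1,2)$. There are $C,\beta>0$
such that every grid of mesh $\delta\le1/C$ has a selector with the following properties,
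where $\epsilon=C\delta^\beta$.
\begin{enumerate}
\item The inequalities \eqref{eq:mz} hold for $p=r$ and for $p=r'$, and
\[
  \Big|\sum_ic_if(x_i)\overline{g(x_i)}-\ip{f}{g}\Big|\le\epsilon\|f\|_{r'}\|g\|_r
  \qquad(f\in L^{r'}_\phi,\ g\in L^r_\phi).
\]
\item If convolution with $\phi$ is bounded on $L^r$ or on $L^{r'}$, then for every
$p\in[r,r']$ the operators $\mathcal{A}$ and $\mathcal{S}$ are bounded and
$\|T-\mathrm{Id}\|\le\epsilon$ on $L^p_\phi$. For small $\delta$ we thus obtain the Banach
frame and the atomic decomposition \eqref{eq:recon} for all these spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
With $Y$ from Lemma~\ref{lem:aux} and $A(x,y)=k_y(x)/\|\phi\|_\infty$,
Lemma~\ref{lem:main}(b) shows that the unit ball of $L^r_\phi$ is $r$-compressible. The unit
ball of $L^{r'}_\phi$ is $r'$-compressible, so Theorem~\ref{thm:select} gives (a).

For (b), note that $\ip{Ph}{h'}=\ip{h}{Ph'}$ on $C_c(G)$. So $P$ is bounded on both $L^r$ and
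$L^{r'}$, and it is a projection since $\ip{Ph}{k_x}=\ip{h}{Pk_x}=Ph(x)$. By (a),
$\mathcal{A}$ is bounded for $p=r,r'$. So is $\mathcal{S}$, which is the adjoint of
$\mathcal{A}$ when sequences are paired with the weights $c_i$. For $h\in L^{r'}$ and
$h'\in L^r$ we have
\[
  \ip{(T-P)h}{h'}=\sum_ic_iPh(x_i)\overline{Ph'(x_i)}-\ip{Ph}{Ph'}.
\]
By (a) and symmetry, $T-P$ has norm at most $C\delta^\beta$ on $L^{r'}$ and on $L^r$.
Interpolation gives the remaining exponents.
\end{proof}

At the ends of the scale the logarithmic margin is not needed.

\begin{theorem}\label{thm:L1}
Let $\phi\in L^1(G)$ be a Hermitian kernel and let $\epsilon>0$. There are a grid and a
selector such that, for all $1\le p\le\infty$, the operators $\mathcal{A}$ and $\mathcal{S}$
are bounded and $\|T-\mathrm{Id}\|\le\epsilon$ on $L^p_\phi$.
\end{theorem}

\begin{proof}
We first show that the unit ball of $L^1_\phi$ is $1$-compressible. Choose $U$ so that
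$\|k_u-\phi\|_1\le1/2$ for $u\in U^{-1}U$. The kernel has decay of order $3/2$, so
Lemma~\ref{lem:aux} gives a grid $\{Q_i\}$ with a selector $\{y_i\}$. For $g\in L^1_\phi$ we
have $g=\int g(y)k_y\,dy$, and hence
\[
  \Big\|g-\sum_i\Big(\int_{Q_i}g\,d\mu\Big)k_{y_i}\Big\|_1\le\tfrac12\|g\|_1.
\]
The difference is again in $L^1_\phi$. Iterating, we get $g=\sum_i\lambda_ik_{y_i}$ with
$\|\lambda\|_1\le2\|g\|_1$. So Lemma~\ref{lem:main}(b) applies with $p=1$.

Now let $\epsilon\le1$, and choose a compact $W$ with $\int_{G\setminus W}|\phi|\le\epsilon$.
Choose a new $U$ so small that $\|k_u-\phi\|_1\le\epsilon'$ for $u\in U^{-1}U$, where
$\epsilon'\le\epsilon$ and $\epsilon'\|\phi\|_\infty\,\mu(WU^{-1}U)\le\epsilon$. By
Theorem~\ref{thm:select}, a grid of small mesh for this $U$ has a selector with
\begin{equation}\label{eq:col}
  \sum_ic_i|k_y(x_i)|\le\|\phi\|_1+\epsilon\qquad\text{for all }y\in G.
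\end{equation}
For $x\in Q_i$ we have $\|k_x-k_{x_i}\|_1\le\epsilon'$, and so
$|k_y(x)-k_y(x_i)|\le\epsilon'\|\phi\|_\infty$. The cells which meet $yW$ lie in
$yWU^{-1}U$. Together they contribute at most $\epsilon$ to
\[
  \sum_i\int_{Q_i}|k_y(x)-k_y(x_i)|\,dx,
\]
and therefore at least $\|\phi\|_1-2\epsilon$ to the sum in \eqref{eq:col}. The other cells
then contribute at most $3\epsilon$ to \eqref{eq:col}, so the last display is at most
$5\epsilon$. It follows that
\[
  \|k_y-Tk_y\|_1\le\sum_i\int_{Q_i}\|k_y(x)k_x-k_y(x_i)k_{x_i}\|_1\,dx
  \le6\epsilon\|\phi\|_1.
\]
The operator $T-P$ has the Hermitian integral kernel $(Tk_y-k_y)(x)$. By Schur's test its
norm on every $L^p$ is at most $6\epsilon\|\phi\|_1$. The same test and \eqref{eq:col} bound
$\mathcal{A}$ and $\mathcal{S}$, and $\mathcal{S}$ maps into $L^p_\phi$ by Fubini's theorem.
It remains to rescale $\epsilon$.
\end{proof}

\begin{remark}
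The inequality \eqref{eq:mz} for $p=r$, taken by itself, is close to \cite{DK1}, where the
halving step for $p\le2$ is proved in finite dimensions without any decay. What
Theorem~\ref{thm:frames} adds is the exponent $r'$, the pairing, and with them the
reconstruction.
\end{remark}

\begin{remark}
One would like to assume only $\phi^\vee\in L^{p'}$ in Theorem~\ref{thm:sampling}, and only
$\phi\in L^r$ in Theorem~\ref{thm:frames}. We leave this open. The margin is spent in
\eqref{eq:b}, where it pays for the number of levels in $I_n$ and for the factor $\log D_n$.
Removing it would be a counterpart, for convolution kernels, of a positive answer to the
question of Freeman and Ghoreishi \cite{FrG}.
\end{remark}

\section{Coorbit spaces}

We finally transfer the results to coorbit spaces, in the notation of \cite{Ch,CO}. Let $\pi$
be a representation of $G$ on a Fr\'echet space $S$ which is continuously and weakly densely
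embedded in its conjugate dual $S^*$. Let $u\in S$ be an analyzing vector for $L^p(G)$ in the
sense of \cite[Assumption 4.1]{Ch}. Put $W_u(v)(x)=\ip{v}{\pi(x)u}$ and $\phi=W_u(u)$. By
\cite{CO}, $W_u$ is an isometric isomorphism from
\[
  \Co_S^uL^p=\{v\in S^*\mid W_u(v)\in L^p(G)\}
\]
onto $L^p_\phi$, and it intertwines the contragredient representation $\pi^*$ with left
translation. We assume that $\phi\in L^p(G)$ and that $\phi$ is Hermitian. The latter holds
whenever $\pi$ is the restriction of a unitary representation and the pairing extends the
inner product.

\begin{corollary}
Suppose that $p=1$, or that $1<p<\infty$, $p\ne2$, the kernel $\phi$ has decay of order
$\min(p,p')$, and convolution with $\phi$ is bounded on $L^p(G)$. Then there is a relatively
separated family $\{x_i\}$ such that the functionals $v\mapsto\ip{v}{\pi(x_i)u}$ form a Banach
frame for $\Co_S^uL^p$ with respect to $\ell^p$, and the vectors $\pi^*(x_i)u$ give an atomic
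decomposition.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:L1} or Theorem~\ref{thm:frames}, and apply $W_u^{-1}$ to
\eqref{eq:recon}, noting that $W_u(\pi^*(x_i)u)=k_{x_i}$.
\end{proof}

\begin{remark}
No differentiability of $u$ is required. If $\phi$ lies in $L^r$ for all $r>1$, as in
\cite{DDD}, the decay condition is automatic. If $\phi\in L^1$, Theorem~\ref{thm:L1} serves all
exponents with one family of points. For unweighted coorbit spaces the given analyzing vector
can therefore be used as it is. It need not be replaced by a G{\aa}rding vector as in
\cite{Ch}, or by a vector with integrable oscillation as in \cite{FG,Gr}.
\end{remark}

\end{document}
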